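\documentclass[journal,compsoc,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}

\newcommand{\dspr}{d_{\mathrm{SPR}}}
\newcommand{\dtbr}{d_{\mathrm{TBR}}}
\newcommand{\Qin}{Q^{\mathrm{in}}}
\newcommand{\Qout}{Q^{\mathrm{out}}}
\newcommand{\Rin}{R^{\mathrm{in}}}
\newcommand{\Rout}{R^{\mathrm{out}}}

\declaretheorem[numberwithin=section, name=Theorem]{theorem}
\declaretheorem[sibling=theorem, name=Lemma]{lemma}

\begin{document}

\title{The Unrooted Subtree Prune-and-Regraft Distance in $d^{o(d)}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\IEEEtitleabstractindextext{%
\begin{abstract}
The subtree prune-and-regraft (SPR) distance counts the subtree transfers needed to turn one evolutionary tree into another.
For unrooted trees, exact algorithms search through intermediate trees, and their running time bounds grow as $d^{\Theta(d)}$ in the distance $d$.

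We give a deterministic algorithm that computes the SPR distance between two unrooted binary trees with $n$ leaves in time $2^{O(d(\log d)^{5/6}(\log\log d)^{5/2})}+n^{O(1)}$.
The dependence on $d$ is thus $d^{o(d)}$.
First we cut an optimal path into shorter paths on smaller trees, linked by equations between permutations.
Then we solve these equations with a two-stage form of the algebraic counting behind the recent subexponential algorithms for 3-SAT.
We prove the counting result in full.
Finally, we give a combinatorial algorithm with running time $2^{O(d)}(d-k)!+n^{O(1)}$, where $k$ is the tree bisection and reconnection distance.
Whether $2^{O(d)}+n^{O(1)}$ time suffices for all pairs of trees remains open.
\end{abstract}

\begin{IEEEkeywords}
phylogenetics, subtree prune-and-regraft distance, fixed-parameter tractability, agreement forest, tensor network contraction.
\end{IEEEkeywords}}

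\maketitle

\emergencystretch=1em

\IEEEraisesectionheading{\section{Introduction}\label{sec:intro}}

\IEEEPARstart{E}{volutionary} trees inferred from different genes, or by different methods, often disagree.
One source of disagreement is lateral gene transfer, which detaches a subtree and reattaches it elsewhere~\cite{beiko}.
The same rearrangement, called subtree prune-and-regraft (SPR), is a basic step of programs that search for good trees.
The least number of SPR moves separating two trees is therefore a natural measure of their difference.

This distance is NP-hard to compute for rooted trees~\cite{bordewich} and for unrooted trees~\cite{hickey}, but the two cases have developed very differently.
The rooted distance is determined by a maximum agreement forest~\cite{bordewich}, as is the tree bisection and reconnection (TBR) distance between unrooted trees~\cite{allen}.
Both have long had algorithms that are single-exponential in the distance~\cite{wz,wbz}; see~\cite{shi} for recent work.
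No such description is known for the unrooted SPR (uSPR) distance.
Whidden and Matsen~\cite{wm} gave examples that explain the difficulty: an optimal path may move one end of an edge twice, or dismantle a feature that both trees share.

Exact uSPR algorithms have instead reduced the input and then searched the space of trees~\cite{hickey,bonet,wm}.
Bonet and St.~John~\cite{bonet} reduced trees at distance $d$ to $O(d^2)$ leaves.
Whidden and Matsen combined the three-leaf chain reduction of~\cite{wmchain} with an A* search, and stated the running time $O((28d)!!\,16^d d^{1.5})$~\cite[Theorem~7.1]{wm}.
Kelk and Linz~\cite{kelk} later showed that the trees reduced in this way have at most $15d-9$ leaves when $d\ge2$.
A tree with $O(d)$ leaves has $O(d^2)$ neighbors, so a breadth-first search from both ends of the reduced instance takes $2^{O(d)}d^{d}$ time.
All of these bounds have the form $d^{\Theta(d)}$.
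We know of no earlier algorithm that runs even in $n^{o(n)}$ time on trees with $n$ leaves.

A new tool appeared in October 2026, when preprints of OpenAI~\cite{openai} and Anthropic~\cite{anthropic} gave subexponential algorithms for 3-SAT.
In the form stated in~\cite[Theorem~2.2]{kkn}, their result solves a system of polynomial-time constraints on $N$ Boolean variables in $2^{O(N/\sqrt{\log N})}$ time, provided that the arities sum to $O(N)$ and each is at most $N^{9/10}$.
This does not directly help with uSPR.
The difficulty is to certify that every intermediate graph is a tree.
Doing so by repeatedly halving the path, until the pieces are small enough for that theorem, takes $\Theta(d\log^2 d)$ bits.
The resulting bound is worse than exhaustive search.

We stop the halving much earlier and develop a way to handle the large pieces that remain.
Our contributions are as follows:
\begin{enumerate}
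\item we show that a path of $h$ moves can be represented on $O(h)$ leaves, in a way that can be applied recursively;
\item we express the existence of a short SPR path by permutation equations and a few large constraints;
\item we count the solutions of such systems in two stages, and so compute the uSPR distance in $2^{d(\log d)^{5/6+o(1)}}+n^{O(1)}$ time (Theorem~\ref{thm:main}); and
\item we give a second algorithm that is single-exponential whenever the uSPR distance exceeds the TBR distance by $O(d/\log d)$ (Theorem~\ref{thm:gap}).
\end{enumerate}

All proofs appear in the appendix.
They use neither the three-leaf chain reduction nor the theorems of~\cite{openai,anthropic}.

\section{Preliminaries}
\label{sec:prelim}

A \emph{tree on $X$} is an unrooted tree with leaf set $X$ in which every internal node has degree three.
We allow $|X|\le2$.
For nonempty $Y\subseteq X$, let $T(Y)$ be the smallest subtree of $T$ containing $Y$, and let $T|Y$ be obtained from $T(Y)$ by suppressing its nodes of degree two.
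We regard the nodes of $T|Y$ as nodes of $T$.
A \emph{cherry} is a pair of leaves with a common neighbor.

An \emph{SPR move} deletes an edge $(u,v)$ with $v$ internal, subdivides an edge of the component containing $v$ by a new node $v'$, adds the edge $(u,v')$, and suppresses $v$.
The \emph{cut} of the move is the bipartition of $X$ defined by the deleted edge.
A \emph{path} is a sequence of moves, and $\dspr(T,T')$ is the least length of a path from $T$ to $T'$.

A partition $F$ of $X$ is \emph{convex} on $T$ if the subtrees $T(B)$, for the blocks $B\in F$, are node-disjoint.
Such a partition can be obtained by deleting $|F|-1$ edges of $T$, so there are at most $4^{|X|}$ of them.
We call $F$ an \emph{agreement forest} (AF) of $T$ and $T'$ if it is convex on both and $T|B=T'|B$ for every $B\in F$.
A partition $G$ \emph{coarsens} $F$ if each block of $F$ lies in a block of $G$.

We use three known facts about the TBR distance $\dtbr$.
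The least number of blocks in an AF is $\dtbr+1$~\cite{allen}.
We have $\dtbr\le\dspr\le2\dtbr$~\cite{allen}.
Lastly, in $O(4^d n)$ time one can find an AF with the fewest blocks or determine that $\dtbr>d$~\cite{wz}.

Throughout, $\log x$ means $\max\{1,\log_2x\}$.

\section{Paths that respect an agreement forest}
\label{sec:respect}

Although an AF does not determine the uSPR distance, it can record which parts of the trees a path leaves intact.
This is also the view behind the socket forests of~\cite{wmchain,wm}.

A move \emph{respects} a partition $F$ if its cut splits no block of $F$.
An \emph{instance} is a triple $I=(T,T',F)$ in which $F$ is an AF of $T$ and $T'$.
Let $\delta(I)$ be the least length of a path from $T$ to $T'$ whose moves all respect $F$, or $\infty$ if there is none.
Restricting both trees and the partition to a nonempty leaf set $Y$ gives an instance $I|Y$.
The \emph{cut partition} of a path puts two leaves in the same block when no cut of the path separates them.

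\begin{restatable}{lemma}{lembasic}
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $F$ is convex on $T$ and a move from $T$ to $T'$ respects $F$, then $F$ is an AF of $T$ and $T'$.
\item The cut partition of a path of $h$ moves is an AF of its end trees with at most $h+1$ blocks.
\item $\delta(I|Y)\le\delta(I)$ for every instance $I$ and nonempty leaf set $Y$.
\end{enumerate}
\end{restatable}

We next identify restrictions that preserve $\delta$.
Let $F$ be convex on $T$ and let $B\in F$.
A \emph{socket} of $B$ is a node of degree two in $T(B)$.
An edge of $T|B$ \emph{carries} the sockets that were suppressed to form it.
A leaf set $Y$ is an \emph{anchor set} of $(T,F)$ if, for every $B\in F$,
\begin{itemize}
\item $Y$ meets $B$, and
\item both ends of every edge of $T|B$ that carries a socket are nodes of $T|(B\cap Y)$.
\end{itemize}
A superset of an anchor set is again an anchor set.
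We say that $Y$ \emph{anchors} $(T,T',F)$ if it is an anchor set of both $(T,F)$ and $(T',F)$.
It will matter that this condition can be checked in each tree separately.

\begin{restatable}{lemma}{lemanchor}
\label{lem:anchor}
\leavevmode
\begin{enumerate}
\item If $F$ is convex on $T$ and has at most $h+1$ blocks, where $h\ge1$, then $(T,F)$ has an anchor set of size at most $8h$.
\item If $Y$ anchors $I$, then $\delta(I|Y)=\delta(I)$.
\end{enumerate}
\end{restatable}

Our first use of anchor sets is to shrink the input.
We shorten the common chains of the two trees, as in~\cite{allen,bonet}, but branch over their new lengths and keep an AF that protects the place where leaves were removed.

\begin{restatable}{lemma}{lemsmall}
\label{lem:small}
Let $T_1$ and $T_2$ have $n$ leaves and TBR distance $k$, and let $d$ be an integer with $1\le k\le d$.
In $2^{O(d)}+n^{O(1)}$ time one can list $2^{O(d)}$ instances, each with $O(d)$ leaves, such that:
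\begin{enumerate}
\item $\dspr(T_1,T_2)\le d$ if and only if $\delta(I)\le d$ for some listed instance $I$; and
\item for each listed instance $(T,T',F)$, every AF of $T$ and $T'$ that coarsens $F$ has at least $k+1$ blocks.
\end{enumerate}
\end{restatable}

Our second use is to split a path in two and shrink each half.
Halving a sequence of updates and discarding what each half leaves untouched is a familiar device from offline graph algorithms~\cite{eppstein}.

\begin{restatable}{lemma}{lemhalve}
\label{lem:halve}
Let $I=(T,T',F)$ be an instance and let $h_0,h_1\ge1$.
Then $\delta(I)\le h_0+h_1$ if and only if there are instances $I_0=(T,M,F_0)$ and $I_1=(M,T',F_1)$ and sets $Y_0,Y_1$ such that, for $i=0,1$, the partition $F_i$ coarsens $F$, the set $Y_i$ anchors $I_i$, and
\[
|Y_i|\le16h_i,\qquad \delta(I_i|Y_i)\le h_i .
\]
\end{restatable}

\section{From SPR paths to permutation equations}
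\label{sec:plans}

Fix an instance $I=(T,T',F)$ with $O(d)$ leaves, numbered consecutively from $1$.
We wish to decide whether $\delta(I)\le d$.
In this section and the next, $d$ exceeds a suitable absolute constant, and
\[
\ell=\lceil\log d\rceil,\qquad \kappa=\lceil \ell^{1/3}\rceil .
\]
We apply Lemma~\ref{lem:halve} to depth $\kappa$.
At each level, everything except the leaf labels of the middle trees can be described with $O(d)$ bits.
We enumerate these descriptions and leave the labels as unknowns.

\subsection{Shapes and frames}

A \emph{shape} is a tree on $\{1,\dots,s\}$ whose leaves appear in this order around some plane drawing.
There are at most $4^s$ shapes with $s$ leaves, and every tree is a relabeled shape.

A \emph{frame} on a tree $T$ is a tuple $\Phi=(T,F,\sigma,Y)$.
Here $F$ is convex on $T$ and $Y$ is an anchor set of $(T,F)$.
The permutation $\sigma$ has one cycle for each block $B$, which lists $B$ in its order around some plane drawing of $T|B$.
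A block has at most $2^{|B|}$ such cyclic orders.
Hence the frames on a tree with $s$ leaves can be listed in $2^{O(s)}$ time.

The \emph{type} of a leaf $x$ in a block $B$ consists of two items: whether $x\in Y$, and the tree obtained from $T|B$ by renaming $\sigma^j(x)$ as $j$ for $0\le j<|B|$.
A bijection $\alpha$ between leaf sets \emph{matches} $\Phi$ to $\Phi'=(T',F',\sigma',Y')$ if, for every leaf $x$ of $T$,
\begin{equation}
\label{eq:match}
\begin{gathered}
\mathrm{type}_{\Phi'}(\alpha(x))=\mathrm{type}_{\Phi}(x),\\
\alpha(\sigma(x))=\sigma'(\alpha(x)).
\end{gathered}
\end{equation}
Such a bijection maps blocks to blocks, preserves their induced trees, and maps $Y$ onto $Y'$.
Identifying leaves along $\alpha$ therefore gives an instance anchored by $Y$.
Conversely, every anchored instance arises in this way, since we may use the same $\sigma$ in both trees and let $\alpha$ be the identity.

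\subsection{Plans}

We index the pieces of a path by binary words $w$ of length at most $\kappa$.
The empty word has budget $h_\emptyset=d$, and
\[
h_{w0}=\lfloor h_w/2\rfloor,\qquad h_{w1}=\lceil h_w/2\rceil .
\]
All budgets are positive because $2^\kappa\le d$.

A \emph{plan} associates with each word $w$ two trees $L_w,R_w$ with equally many leaves, and convex partitions $G_w$ on $L_w$ and $G'_w$ on $R_w$.
For the empty word these are $T,T',F,F$.
For $|w|<\kappa$, the plan chooses a shape $M_w$ with as many leaves as $L_w$, and four frames:
\begin{gather*}
\Phi_{w0}\text{ on }L_w,\qquad \Phi'_{w0}\text{ on }M_w,\\
\Phi_{w1}\text{ on }M_w,\qquad \Phi'_{w1}\text{ on }R_w.
\end{gather*}
We require that
\begin{itemize}
\item the partition of $\Phi_{w0}$ coarsens $G_w$, and that of $\Phi'_{w1}$ coarsens $G'_w$; and
\item for $i=0,1$, the anchor sets of $\Phi_{wi}$ and $\Phi'_{wi}$ have the same size, which is at most $16h_{wi}$.
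\end{itemize}
The pair $(L_{wi},G_{wi})$ is then the restriction of the tree and partition of $\Phi_{wi}$ to its anchor set.
The pair $(R_{wi},G'_{wi})$ is obtained from $\Phi'_{wi}$ in the same way.

The unknowns of a plan are maps $\alpha_w$, one for each nonempty word.
Write $\pi_w$ for the restriction of $\alpha_w$ to the anchor set of $\Phi_w$, and let $\pi_\emptyset$ be the identity.
The maps form a \emph{solution} if:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $\alpha_w$ matches $\Phi_w$ to $\Phi'_w$ for every nonempty $w$;
\item $\alpha_{w1}\circ\alpha_{w0}=\pi_w$ whenever $|w|<\kappa$; and
\item $\delta(I_w)\le h_w$ whenever $|w|=\kappa$.
\end{enumerate}
Here $I_w$ is the triple $(L_w,R_w,G_w)$ with leaves identified along $\pi_w$.
By (P1), it is an instance.

\begin{restatable}{lemma}{lemplans}
\label{lem:plans}
The plans can be listed in $2^{O(d\kappa)}$ time, and $\delta(I)\le d$ if and only if some plan has a solution.
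\end{restatable}

\subsection{Small and large constraints}

Condition (P1) can be checked two entries at a time.
To check (P2) in small pieces we use the classical three-stage routing theorem for Clos networks; see~\cite{benes}.

\begin{restatable}{lemma}{lemroute}
\label{lem:route}
Every permutation of the positions of a rectangular array is a product of three permutations, of which the first and last preserve every row and the second preserves every column.
They can be found in polynomial time.
\end{restatable}

A \emph{two-scale system} is a set of constraints on Boolean variables, consisting of
\begin{itemize}
\item \emph{small} constraints, each of arity $O(d^{2/3})$, whose arities sum to $O(d\ell\kappa)$; and
\item $2^\kappa$ \emph{large} constraints, each of arity $O(d\ell/2^\kappa)$.
\end{itemize}
Each constraint must be testable on a given assignment in $2^{O(d)}$ time.
We assume that every variable occurs in a constraint and that every constraint has a variable.

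\begin{restatable}{lemma}{lemsystem}
\label{lem:system}
Given a plan, one can construct in polynomial time a two-scale system that is satisfiable if and only if the plan has a solution.
\end{restatable}

\section{Counting solutions at two scales}
\label{sec:count}

The discovery that $2^m$ constraints of similar size allow a saving of about $\sqrt m$ in the exponent belongs to~\cite{openai,anthropic}.
We give a derivation of this effect, with extra logarithmic losses, because we need access to its intermediate expressions.
We do not claim the effect itself as new.
The derivation uses interpolation on the central Hamming weights, as in the nonrigidity theorem of Alman and Williams~\cite{aw}, and a pigeonhole argument on degrees in the spirit of Croot, Lev and Pach~\cite{clp}.

One application is not enough.
The large constraints limit the saving to $\sqrt\kappa$, while the small constraints enlarge the system by a factor of $\kappa$.
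The new step is to expand the small constraints first, and to place the large constraints separately for each term of that expansion.
The small constraints then receive a saving of about $\sqrt\ell$, which more than pays for their number.

\subsection{Wires as a quadratic form}

For each variable, list the constraints containing it and join consecutive ones by a \emph{wire}.
The two ends of a wire are \emph{ports}, each belonging to one constraint.
A wire and its ports are \emph{outer} if the wire touches a large constraint, and \emph{inner} otherwise.

For a constraint $C$ and a set $E$ of ports, let $f_C(E)$ count the satisfying assignments of $C$ in which the variable at each port of $C$ is $1$ exactly when that port is in $E$.
This number depends only on which ports of $C$ lie in $E$.
We work in the commutative algebra
\[
\mathcal A=\mathbb Q[z_p:p\text{ a port}]\,/\,(z_p^2:p\text{ a port}),
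\]
and define a linear map $\Lambda:\mathcal A\to\mathbb Q$ by
\[
\Lambda\Bigl(\prod_{p\in E}z_p\Bigr)=\prod_C f_C(E).
\]
For a quadratic form $Q$, the series $\exp Q$ is finite in $\mathcal A$, and $\exp(Q+Q')=\exp Q\exp Q'$.
Let $\Qin$ and $\Qout$ be the sums of $z_pz_q$ over the inner and outer wires $\{p,q\}$, respectively.
Since $\exp(z_pz_q)=1+z_pz_q$, the number of satisfying assignments of the system is
\begin{equation}
\label{eq:Z}
Z=\Lambda(\exp\Qin\,\exp\Qout).
\end{equation}
Indeed, expanding the product chooses one bit on each wire, and local assignments that agree along every wire form a single global assignment.

When the ports are spread over a cube, the next lemma replaces the wires by short connections, up to an error of low rank.

\begin{restatable}{lemma}{lemshort}
\label{lem:short}
Let $Q=\sum_{e=1}^{\omega}a_eb_e$, where the $2\omega$ variables are distinct.
Suppose that each variable has a location in $\{0,1\}^m$, with at most $D$ variables at any location, where $D\ge2^m$.
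Let $0<\varepsilon<1$.
In time polynomial in $2^mD$ one can find a decomposition over $\mathbb Q$,
\[
Q=\sum_{u,v}Q_{uv}+R,\qquad R=\sum_{i=1}^r\xi_i\eta_i,
\]
such that:
\begin{enumerate}
\item $(u,v)$ ranges over the pairs of locations at Hamming distance at most $\sqrt{8m\ln(2/\varepsilon)}$;
\item $Q_{uv}$ is bilinear in the $a$-variables at $u$ and the $b$-variables at $v$; and
\item $\xi_i$ and $\eta_i$ are linear forms, and $r\le4\varepsilon2^mD$.
\end{enumerate}
\end{restatable}

A \emph{profile} for this decomposition is a vector $\nu=(\nu_{uv})$ of nonnegative integers with sum at most $\omega$.
A product of more than $\omega$ of the forms $Q_{uv}$ vanishes in $\mathcal A$, so
\begin{equation}
\label{eq:profile}
\exp Q=\sum_\nu Q[\nu]\exp R,\qquad
Q[\nu]=\prod_{u,v}\frac{Q_{uv}^{\nu_{uv}}}{\nu_{uv}!}.
\end{equation}
The \emph{load} of coordinate $j$ under $\nu$ is the sum of $\nu_{uv}$ over the pairs with $u_j\ne v_j$.
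Because the connections are short, most coordinates have small load.

\subsection{The two-stage algorithm}

Set
\[
m=\lfloor\ell/10\rfloor,\qquad b=\lceil\log\ell\rceil,\qquad \varepsilon=\ell^{-4}.
\]
As $d$ is large, $2b\le\kappa$ and $2\kappa\le m$.
A port always has the location of its constraint.

\vspace{1em}
\noindent\textbf{Algorithm \textsf{count}:}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item (Place the small constraints)
Give inner ports weight $1$ and outer ports weight $\kappa$.
Assign the small constraints, one at a time, to a point of $\{0,1\}^m$ of least current weight.
\item (Expand the inner wires)
Apply Lemma~\ref{lem:short} to $\Qin$, and call the low-rank part $\Rin$.
Branch over all profiles $\nu$.
\item (Place the large constraints)
Let $J$ consist of $\kappa$ coordinates of least load under $\nu$.
Project the small constraints to $\{0,1\}^J$, and put one large constraint at each point of this cube.
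\item (Expand the outer wires)
Apply Lemma~\ref{lem:short} to $\Qout$ in $\{0,1\}^J$, and call the low-rank part $\Rout$.
Branch over all profiles $\nu'$.
\item (Split)
Let $J'\subseteq J$ consist of $b$ coordinates of least load under $\nu'$.
Group the constraints into $2^b$ \emph{cells} according to their coordinates in $J'$.
\item (Evaluate)
Compute
\begin{equation}
\label{eq:term}
\Lambda\bigl(\Qin[\nu]\,\Qout[\nu']\exp(\Rin+\Rout)\bigr)
\end{equation}
by expanding it into terms that factor over the cells, as described in the proof of Theorem~\ref{thm:count}.
Return the sum over all branches.
\end{enumerate}

\begin{restatable}{theorem}{thmcount}
\label{thm:count}
Algorithm \textsf{count} computes the number of satisfying assignments of a two-scale system in time $2^{O(d\ell^{5/6}(\log\ell)^{5/2})}$.
\end{restatable}

\section{Computing the uSPR distance}
\label{sec:distance}

\subsection{Arbitrary pairs of trees}

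The following procedure decides whether $\dspr(T_1,T_2)\le d$.

\vspace{1em}
\noindent\textbf{Algorithm \textsf{within}$(T_1,T_2,d)$:}
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item (Easy cases)
Accept if $T_1=T_2$.
Reject if $\dtbr(T_1,T_2)>d$.
\item (Shrink)
List the instances of Lemma~\ref{lem:small}.
If $d$ does not exceed the constant of Section~\ref{sec:plans}, solve them by breadth-first search and stop.
\item (Count)
For each instance and each of its plans, build the system of Lemma~\ref{lem:system} and run \textsf{count}.
Accept if and only if some count is positive.
\end{enumerate}

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
Let $T_1$ and $T_2$ be unrooted binary trees on the same $n$ leaves, and let $d=\dspr(T_1,T_2)$.
The distance $d$ and an optimal SPR path can be computed deterministically in time
\[
2^{O\left(d(\log d)^{5/6}(\log\log d)^{5/2}\right)}+n^{O(1)}.
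\]
\end{restatable}

Since $d<n$, the running time is also $n^{o(n)}$.
It is therefore smaller than every fixed positive power of the number $(2n-5)!!$ of trees, once $n$ is large enough.

\subsection{When the TBR bound is nearly tight}

In the completed experiments of~\cite{wm}, the uSPR distance exceeded the TBR distance by at most three.
Frames give a simple algorithm that takes advantage of a small gap.
Once the shape of an intermediate tree and its frames are known, equation~\eqref{eq:match} propagates a label through a whole block.
The gap bounds the number of labels from which the propagation must start.

\begin{restatable}{lemma}{leminterval}
\label{lem:interval}
Let $(T,T',F)$ be an instance listed by Lemma~\ref{lem:small} for the parameters $k$ and $d$.
In $2^{O(d)}(d-k)!$ time one can list a set of trees that contains every tree on every $F$-respecting path of length at most $d$ from $T$ to $T'$.
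\end{restatable}

\begin{restatable}{theorem}{thmgap}
\label{thm:gap}
Let $T_1$ and $T_2$ have $n$ leaves, uSPR distance $d$, and TBR distance $k$.
Then $d$ can be computed deterministically in $2^{O(d)}(d-k)!+n^{O(1)}$ time.
\end{restatable}

The first term is at most $2^{O(d)}d^{d/2}$, because $k\ge d/2$.
It is $2^{O(d)}$ when $d-k=O(d/\log d)$, and in that range it is smaller than the bound of Theorem~\ref{thm:main}.

\section{Conclusions}

We have lowered the parameter dependence of the uSPR distance from $d^{\Theta(d)}$ to $d^{o(d)}$.
Agreement forests enter as a means of shrinking the pieces of a path, and algebraic counting replaces the search through intermediate trees.
The result is asymptotic.
The constants in Section~\ref{sec:count} are far too large for practical use, and we have not implemented either algorithm.

The natural goal is a running time of $2^{O(d)}+n^{O(1)}$ for all pairs of trees.
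We have neither proved nor refuted this; Theorem~\ref{thm:gap} attains it only when the gap to the TBR distance is small.
Our exponent comes from balancing two costs.
Up to powers of $\log\ell$, the permutation equations cost $d\ell\kappa/\sqrt\ell$ and the large constraints cost $d\ell/\sqrt\kappa$.
A polynomial improvement of either cost would lower the power $5/6$.
It would also be of interest to extend the method to nonbinary trees.

\clearpage
\appendices

\section{Proofs}

\subsection{Paths and agreement forests}

\lembasic*
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(1) An edge lies in $T(B)$ exactly when it separates two leaves of $B$.
Thus neither the deleted edge nor the added edge lies in the subtree of any block.
The move changes these subtrees only by inserting or suppressing nodes of degree two.
They remain disjoint and induce the same trees.

(2) We use induction on the length of the path $t_0,\dots,t_h$.
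For $h=0$ there is one block.
Let $F$ be the cut partition of the first $h-1$ moves, so that $F$ is an AF of $t_0$ and $t_{h-1}$.
The edge deleted by the last move lies in at most one subtree $t_{h-1}(B)$.
If it lies in one, it splits $B$ along an edge of $t_{h-1}|B=t_0|B$, and it splits no other block.
The new cut partition therefore has at most one more block and is still an AF of $t_0$ and $t_{h-1}$.
The last move respects it, so (1) completes the step.

(3) Consider a move that prunes the leaf set $A$.
The trees before and after it have the same rooted pendant subtree on $A$ and the same restriction to $X\setminus A$.
If $A\cap Y=\emptyset$ or $|Y\setminus A|\le1$, their restrictions to $Y$ are equal.
Otherwise these restrictions have the same rooted pendant subtree on $A\cap Y$ and agree on $Y\setminus A$.
They are then equal or differ by a move that prunes $A\cap Y$.
If the original move respects $F$, this move respects $F|Y$.
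\end{proof}

\lemanchor*
\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
If $F$ has one block, there are no sockets and any single leaf is an anchor set.
The two trees of an instance are then equal, so both claims hold.
Assume that $F$ has $j+1\ge2$ blocks.
Every block with at least two leaves then has a socket.

(1) Contract each $T(B)$ to a node.
The result is a tree with $j+1$ contracted nodes and some number $y$ of other nodes, all of degree three.
The degrees of the contracted nodes sum to $2(j+y)-3y\le2h$.
This sum is the number of sockets plus the number of singleton blocks.

Put the leaf of each singleton block in $Y$.
For each edge of a tree $T|B$ that carries a socket, treat both ends as follows.
If the end is a leaf, put it in $Y$.
Otherwise put in $Y$ one leaf of $B$ from each of the two other branches at that end.
This takes at most four leaves per edge and makes both ends nodes of $T|(B\cap Y)$.
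Hence $Y$ is an anchor set and $|Y|\le8h$.

(2) By Lemma~\ref{lem:basic}(3), it suffices to lift a path for $I|Y$ to a path for $I=(T,T',F)$.
Let $B$ be a block with at least two leaves.
It has a socket, so $|B\cap Y|\ge2$.
The tree $T|B$ is obtained from $T|(B\cap Y)$ by inserting a sequence of pendant subtrees along each edge.
Call an edge \emph{filled} if its sequence is nonempty.

Consider the edges of $T|B$ that subdivide a filled edge $e$ or lead into or lie in its inserted subtrees.
Each has an end that is not a node of $T|(B\cap Y)$, so none carries a socket.
Consequently $e$ is a single edge of $T|Y$, and making the insertions for all blocks turns $T|Y$ into $T$.
The same holds for $T'$.
The insertions are the same in both trees because $T|B=T'|B$.

Let $t_0,\dots,t_h$ be a path from $T|Y$ to $T'|Y$ that respects $F|Y$.
By Lemma~\ref{lem:basic}(1), each filled edge $e$ corresponds to a path of edges $P_i(e)$ in $t_i$.
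We select one edge of $P_i(e)$ for each $i$.
There is only one choice in $t_0$.
When a move subdivides the selected edge, we select either half.
When it merges the selected edge with another, we select the merged edge.
A selected edge is never deleted, because it lies in the subtree of a block.
Two selected edges are never merged: a suppressed node in the subtree of a block has degree two there, so both merged edges lie on the same $P_i(e)$.

Obtain $\hat t_i$ from $t_i$ by inserting the sequence for each $e$ on its selected edge, in the direction given by the ends of $e$.
The move from $t_i$ to $t_{i+1}$ can be performed on $\hat t_i$ and gives $\hat t_{i+1}$.
If it subdivides a selected edge, we place the new node at the appropriate end of the inserted sequence.
The inserted leaves of $B$ lie on the same side of the cut as $B\cap Y$, so the move respects $F$.
Finally, $\hat t_0=T$, and $\hat t_h=T'$ because each $P_h(e)$ is a single edge.
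\end{proof}

\lemsmall*
\begin{proof}[Proof of Lemma~\ref{lem:small}]
While the trees have a common cherry, delete one of its leaves from both.
This is the subtree reduction of~\cite{allen}, and it preserves both distances: paths and AFs restrict to the smaller trees, and extend back on replacing the surviving leaf by the cherry.
We may therefore assume that there is no common cherry.
The trees differ, so they have at least four leaves.

A \emph{chain} is a sequence of leaves whose neighbors, in each of the two trees, are distinct and form a path in that order.
A single leaf is a chain.

\emph{Partitioning the leaves into chains.}
Compute an AF with $k+1$ blocks.
This takes $O(4^dn)=O(16^d+n^2)$ time.
For each block $B$ with $|B|\ge4$, mark the edges of $T_1|B=T_2|B$ that carry a socket in either tree.
By the count in the proof of Lemma~\ref{lem:anchor}, at most $4k$ edges are marked.
Every unmarked edge is an edge of both trees.

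Each cherry of $T_1|B$ has a marked pendant edge, so there are at most $4k$ such cherries in total.
In a binary tree with at least four leaves, the internal nodes with no adjacent leaf are fewer than the cherries.
Call an internal node of $T_1|B$ \emph{plain} if it has exactly one adjacent leaf and no marked incident edge.
We have shown that only $O(k)$ internal nodes are not plain.
The plain nodes induce disjoint paths, each adjacent to an internal node that is not plain, so there are $O(k)$ such paths.
The leaves along each of them form a chain.
The remaining leaves, including those in blocks of size at most three, number $O(k)$.
Making each of these its own chain partitions the leaves into $c=O(d)$ chains.

\emph{Changing the length of a chain.}
We \emph{shorten} a chain by deleting a leaf other than its first or last from both trees.
Up to renaming the leaves of that chain in order, the result does not depend on the leaf chosen.
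The other chains are unaffected.

Suppose that five consecutive leaves $x_1,\dots,x_5$ of a chain lie in one block $B$ of an AF $F$.
Let $p_1,\dots,p_5$ be their neighbors in either tree $T$.
The nodes $p_2,p_3,p_4$ have degree three in $T(B)$, so no edge of $T|B$ at $p_3$ carries a socket.
Deleting $x_3$ removes only the nodes $x_3$ and $p_3$ from $T|B$.
The other leaves therefore anchor the instance, and deleting $x_3$ preserves $\delta$ by Lemma~\ref{lem:anchor}.

Conversely, suppose that four consecutive leaves of a chain lie in a block $B$.
Insert a new leaf between the middle two in both trees, and add it to $B$.
The insertion takes place on the same edge of the common tree induced by $B$.
The partition therefore remains an AF, and $\delta$ is unchanged by the previous paragraph.

\emph{The list.}
Shorten the chains in every way, up to renaming, that leaves at most $4(c+2d)$ leaves in total.
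For each resulting pair, list every AF in which each chain that was shortened has four consecutive leaves in one block.
There are $2^{O(d)}$ choices of lengths and $2^{O(d)}$ convex partitions to test for each.

Given a listed instance $I$, we can restore the original lengths by the insertions above.
This gives an instance on a relabeled copy of $(T_1,T_2)$ with the same value of $\delta$.
Thus $\dspr(T_1,T_2)\le\delta(I)$.
The same insertions extend any coarser AF without changing its number of blocks, which proves (2).

Now suppose that $\dspr(T_1,T_2)\le d$, and let $F$ be the cut partition of an optimal path.
By Lemma~\ref{lem:basic}, $F$ is an AF with at most $d+1$ blocks, and $\delta(T_1,T_2,F)\le d$.
Some set of at most $d$ edges of $T_1$ separates its blocks.
Each edge lies on at most two of the three-edge paths that join consecutive leaves of a chain.
Hence the chains break into at most $c+2d$ maximal runs of consecutive leaves from one block.
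Shorten every longer run to four leaves, always deleting the middle one of five consecutive leaves.
This preserves $\delta$ and gives a listed instance, up to renaming.
\end{proof}

\lemhalve*
\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Given such instances and sets, Lemma~\ref{lem:anchor}(2) yields $\delta(I_i)\le h_i$.
A move that respects $F_i$ also respects $F$, so the two paths combine to show that $\delta(I)\le h_0+h_1$.

Conversely, divide an $F$-respecting path of length at most $h_0+h_1$ into parts of lengths at most $h_0$ and $h_1$.
Let $M$ be the tree where they meet, and let $F_0,F_1$ be their cut partitions.
Each $F_i$ coarsens $F$.
By Lemma~\ref{lem:basic}(2), $I_i$ is an instance with at most $h_i+1$ blocks, and $\delta(I_i)\le h_i$.
Let $Y_i$ be the union of the anchor sets given by Lemma~\ref{lem:anchor}(1) for the two trees of $I_i$.
Then $|Y_i|\le16h_i$ and $\delta(I_i|Y_i)\le h_i$.
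\end{proof}

\subsection{Plans and their constraints}

\lemplans*
\begin{proof}[Proof of Lemma~\ref{lem:plans}]
If $L_w$ has $s$ leaves, the choices at $w$ can be listed in $2^{O(s)}$ time.
We have $s=O(h_w)$, and the budgets of the words of any one length sum to $d$.
This gives the time bound.

Suppose that a plan has a solution.
By (P1), each $\pi_w$ is a bijection that carries $G_w$ to $G'_w$.
We show that $\delta(I_w)\le h_w$ by induction from the longest words, for which this is (P3).
Let $|w|<\kappa$.
By (P2), the maps $\alpha_{w0}$, $\alpha_{w1}$ and $\pi_w$ identify the leaves of $L_w$, $M_w$ and $R_w$ consistently.
By (P1), the two pairs of frames become anchored instances on $(L_w,M_w)$ and $(M_w,R_w)$.
Their partitions coarsen that of $I_w$, and their restrictions to the anchor sets are $I_{w0}$ and $I_{w1}$.
Lemma~\ref{lem:halve} gives $\delta(I_w)\le h_w$.
For the empty word this says $\delta(I)\le d$.

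Conversely, suppose that $\delta(I)\le d$.
We build a plan and a solution from the empty word downward.
We maintain that $\pi_w$ carries $G_w$ to $G'_w$ and that $I_w$ is an instance with $\delta(I_w)\le h_w$.
Apply Lemma~\ref{lem:halve} to $I_w$, using the leaf names of $L_w$, to obtain a middle tree $M$ and two anchored instances.
Choose a shape $M_w$ and a relabeling $\alpha_{w0}$ that turns $M$ into $M_w$.
Put $\alpha_{w1}=\pi_w\circ\alpha_{w0}^{-1}$.
For each of the two anchored instances, choose one cyclic order per block and use it in both trees.
Transporting these data to $L_w$, $M_w$ and $R_w$ gives four frames that satisfy the requirements of a plan, together with (P1) and (P2).
The maintained properties hold for $w0$ and $w1$.
At depth $\kappa$ they give (P3).
\end{proof}

\lemroute*
\begin{proof}[Proof of Lemma~\ref{lem:route}]
Let the array have $q$ columns.
Form a bipartite multigraph on two copies of the set of rows, with an edge from the row of each position to the row of its image.
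This graph is $q$-regular, so it can be split in polynomial time into $q$ perfect matchings.
First move each entry within its row to the column numbered by its matching.
Then move it within that column to its target row, and finally within that row to its target position.
\end{proof}

\lemsystem*
\begin{proof}[Proof of Lemma~\ref{lem:system}]
All leaf names are integers of size $O(d)$.
Represent each value $\alpha_w(x)$ by $O(\ell)$ Boolean variables.
There are $O(d)$ such values for each word length, and $O(d\kappa)$ in total.
The values of $\pi_w$ are among them, or are constants when $w$ is empty.

For each nonempty $w$ and each leaf $x$ of $\Phi_w$, add a small constraint on $\alpha_w(x)$ and $\alpha_w(\sigma(x))$.
It checks that $\alpha_w(x)$ is a leaf of $\Phi'_w$ and that~\eqref{eq:match} holds at $x$.

For $|w|<\kappa$, we require the following two lists of pairs to be rearrangements of each other:
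\begin{align*}
&\bigl(\alpha_{w0}(x),\pi_w(x)\bigr), &&x\text{ a leaf of }L_w;\\
&\bigl(y,\alpha_{w1}(y)\bigr), &&y\text{ a leaf of }M_w.
\end{align*}
This holds exactly when $\alpha_{w0}$ is a bijection onto the leaves of $M_w$ and (P2) holds at $w$.
If $\pi_w$ is a bijection onto the leaves of $R_w$, then so is $\alpha_{w1}$.
Since types record membership in the anchor set, $\pi_{w0}$ and $\pi_{w1}$ are then bijections onto the leaves of $R_{w0}$ and $R_{w1}$.
By induction on $|w|$, the requirements so far are equivalent to (P1) and (P2).

To compare two lists of length $s$, put $q=\lceil\sqrt s\,\rceil$ and pad both with copies of a dummy pair to fill $q\times q$ arrays $A_0$ and $A_3$.
Introduce two arrays $A_1,A_2$ of new variables.
Require that corresponding rows of $A_0$ and $A_1$ are equal as multisets.
Require the same for the columns of $A_1$ and $A_2$, and for the rows of $A_2$ and $A_3$.
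By Lemma~\ref{lem:route}, these constraints can be satisfied exactly when the lists are rearrangements of each other.
There are $3q$ of them, each of arity $O(q\ell)=O(d^{2/3})$.
Their arities sum to $O(s\ell)$.
Thus all small constraints together have total arity $O(d\ell\kappa)$, and each can be tested in polynomial time.

Finally, for each word $w$ of length $\kappa$, add one large constraint on the values of $\pi_w$.
It accepts if they form a bijection for which $I_w$ is an instance with $\delta(I_w)\le h_w$.
This instance has $s\le16\lceil d/2^\kappa\rceil$ leaves, so the arity is $O(d\ell/2^\kappa)$.
Breadth-first search over all trees on $s$ leaves tests the constraint in $2^{O(s\log s)}$ time.
This is $2^{O(d)}$ because $2^\kappa\ge\ell$.
\end{proof}

\subsection{Counting}

\lemshort*
\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $U=\{0,1\}^m$ and $t=\lceil D/2^m\rceil$, and put
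\[
\Omega=U\times U\times\{1,\dots,t\}.
\]
Then $|\Omega|\le2^{m+1}D$.
Call $u$ the location of the index $(u,v,i)$.
Each location has at least $D$ indices.
Assign the $a$-variables injectively to indices with their own locations, and do the same for the $b$-variables.
Filling unused indices with zeros gives vectors $\mathbf a$ and $\mathbf b$ such that $Q=\mathbf a^{\mathsf T}\Pi\mathbf b$ for some permutation matrix $\Pi$.

Let $P$ be the permutation matrix of $(u,v,i)\mapsto(v,u,i)$.
We first approximate $P$.
Let $P_j$ exchange only the bits $u_j$ and $v_j$, so that $P=P_1\cdots P_m$.
Under the identification $\mathbb Q^\Omega=(\mathbb Q^4)^{\otimes m}\otimes\mathbb Q^t$, the matrix $P_j$ acts only on the $j$th factor, where it is diagonalizable with eigenvalues $1,1,1,-1$.
The $P_j$ therefore have a common eigenbasis.
In this basis the matrix
\[
K=\sum_{j=1}^m\frac{\mathrm{Id}-P_j}{2}
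\]
is diagonal, and its eigenvalue on a uniformly random basis vector is binomial with parameters $m$ and $1/4$.
Where $K$ has eigenvalue $y$, the matrix $P$ has eigenvalue $(-1)^y$.

Put $\lambda=\sqrt{(m/2)\ln(2/\varepsilon)}$.
By interpolation, there is a rational polynomial $\varphi$ of degree at most $2\lambda$ with $\varphi(y)=(-1)^y$ for all integers $0\le y\le m$ such that $|y-m/4|\le\lambda$.
Let $A=\varphi(K)$.
By Hoeffding's inequality, the other eigenvalues account for at most a fraction $2e^{-2\lambda^2/m}=\varepsilon$ of the basis.
Hence
\[
\operatorname{rank}(P-A)\le\varepsilon|\Omega|.
\]
In the original basis, a nonzero entry of $K$ joins indices whose locations differ in at most one coordinate.
A nonzero entry of $A$ therefore joins locations at distance at most $2\lambda$.

Now view $\Omega$ as an array with rows $u$ and columns $(v,i)$.
Conjugating a column-preserving permutation by $P$ gives a permutation that preserves locations.
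Lemma~\ref{lem:route} thus gives
\[
\Pi=E_1PE_2PE_3,
\]
where the permutation matrices $E_1,E_2,E_3$ preserve locations.
Let $\Pi'=E_1AE_2AE_3$.
Its nonzero entries join locations at distance at most $4\lambda=\sqrt{8m\ln(2/\varepsilon)}$.
Moreover,
\[
\Pi-\Pi'=E_1(P-A)E_2PE_3+E_1AE_2(P-A)E_3
\]
has rank at most $2\varepsilon|\Omega|\le4\varepsilon2^mD$.
Grouping the terms of $\mathbf a^{\mathsf T}\Pi'\mathbf b$ by location gives the forms $Q_{uv}$.
A rank factorization of $\Pi-\Pi'$ gives the forms $\xi_i$ and $\eta_i$.
Interpolation, matrix multiplication and Gaussian elimination over $\mathbb Q$ take time polynomial in $|\Omega|$.
\end{proof}

\thmcount*
\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $N=d\ell$ and $S=\kappa N$.
A constraint has at most twice as many ports as variables.
There are therefore $O(S)$ inner wires and $O(N)$ outer wires.
Every arity is $O(d)$, so each value $f_C(E)$ can be computed in $2^{O(d)}$ time.

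\emph{The placements are balanced.}
The total weight in Step~1 is $O(S)$.
A small constraint has weight $O(\kappa d^{2/3})$, which is $O(S/2^m)$ because $2^m\le(2d)^{1/10}$.
The greedy assignment thus gives each point of $\{0,1\}^m$ weight $O(S/2^m)$.
In particular, each point has $O(S/2^m)$ inner ports and $O(N/2^m)$ outer ports.
For any choice of $J$, each point of $\{0,1\}^J$ then has $O(N/2^\kappa)$ outer ports, including those of its large constraint.

We may therefore apply Lemma~\ref{lem:short} with $D=\Theta(S/2^m)\ge2^m$ in Step~2, and with dimension $\kappa$ and $D=\Theta(N/2^\kappa)\ge2^\kappa$ in Step~4.
The forms $\Rin$ and $\Rout$ together consist of $O(\varepsilon S)$ products of two linear forms.
Each cell in Step~5 has $O(S/2^b)=O(d\kappa)$ ports.

\emph{The branches sum to $Z$.}
Apply~\eqref{eq:profile} to $\exp\Qin$ in~\eqref{eq:Z}.
In the term belonging to $\nu$, apply~\eqref{eq:profile} to $\exp\Qout$, using the decomposition chosen for that $\nu$.
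This is an identity whichever decomposition is used.
Hence the values~\eqref{eq:term} sum to $Z$.
A profile has at most $4^m=O(d^{1/5})$ entries, each of size $O(S)$, so there are $2^{O(d)}$ branches.
It remains to evaluate one branch.

\emph{Few factors cross between cells.}
Each pair $(u,v)$ in Step~2 differs in $O(\sqrt{m\log\ell})$ coordinates.
The loads under $\nu$ therefore sum to $O(S\sqrt{m\log\ell})$.
At least half of the coordinates have at most twice the average load, and $\kappa\le m/2$.
Thus each coordinate of $J$ has load
\[
O\Bigl(S\sqrt{(\log\ell)/m}\Bigr)=O\bigl(d\ell^{5/6}\sqrt{\log\ell}\bigr)
\]
under $\nu$.
In the same way, since $b\le\kappa/2$, each coordinate of $J'$ has load
\[
O\Bigl(N\sqrt{(\log\ell)/\kappa}\Bigr)=O\bigl(d\ell^{5/6}\sqrt{\log\ell}\bigr)
\]
under $\nu'$.

Call a factor $\Qin_{uv}$ or $\Qout_{uv}$ of~\eqref{eq:term} \emph{crossing} if $u$ and $v$ differ on $J'$.
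Summing both loads over the $b$ coordinates of $J'$ bounds the number of crossing factors, with multiplicity, by some
\[
H=\Theta\bigl(d\ell^{5/6}(\log\ell)^{3/2}\bigr).
\]
Their product has degree at most $2H$ in $O(S)$ variables.
The number of squarefree monomials of degree at most $2H$ is
\[
\bigl(O(S/H)\bigr)^{2H}=2^{O(H\log\ell)}.
\]
We multiply the crossing factors one at a time and collect equal monomials after each multiplication.
This writes their product as an explicit sum of monomials in $2^{O(H\log\ell)}$ time.
Every noncrossing factor involves the ports of one cell only.

\emph{The low-rank part has few terms.}
Write each linear form in $\Rin+\Rout$ as the sum of its parts on the $2^b\le2\ell$ cells.
This gives
\[
\Rin+\Rout=\theta_1+\dots+\theta_q,\qquad q=O(\varepsilon S\ell^2)=O(S/\ell^2),
\]
where each $\theta_i$ is a product of two linear forms, each supported on one cell.
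Then
\[
\exp(\Rin+\Rout)=\sum_\mu\prod_{i=1}^q\frac{\theta_i^{\mu_i}}{\mu_i!}.
\]
A term vanishes if $\sum_i\mu_i$ exceeds the number of wires.
The number of remaining terms is at most
\[
\binom{O(S)+q}{q}=2^{O((S/\ell^2)\log\ell)}=2^{O(d)}.
\]

\emph{Each resulting term factors.}
Choose one monomial from the product of the crossing factors and one vector $\mu$.
Together with the noncrossing factors, they give a scalar multiple of a product $\prod_\gamma g_\gamma$ over the cells $\gamma$, where $g_\gamma$ involves only the ports of $\gamma$.
All ports of a constraint lie in the same cell.
The definition of $\Lambda$ therefore gives
\[
\Lambda\Bigl(\prod_\gamma g_\gamma\Bigr)=\prod_\gamma\Lambda_\gamma(g_\gamma),
\]
where $\Lambda_\gamma$ is defined like $\Lambda$ using only the constraints of $\gamma$.
A cell has $O(d\kappa)$ ports, so we can expand $g_\gamma$ and evaluate $\Lambda_\gamma(g_\gamma)$ directly in $2^{O(d\kappa)}$ operations.

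The total number of operations is
\[
2^{O(d+H\log\ell+d\kappa)}=2^{O(d\ell^{5/6}(\log\ell)^{5/2})}.
\]

\emph{The numbers are short.}
Lemma~\ref{lem:short} is needed once for the inner wires and once for each of at most $2^m$ sets $J$.
All coefficients that it returns therefore have a common denominator with $d^{O(1)}$ bits.
Every number computed is a sum of at most $2^{d^{O(1)}}$ products of $O(S)$ such coefficients and values $f_C(E)$, divided by factorials.
The product of these factorials divides $(\omega!)^3$, where $\omega$ is the total number of wires.
Thus every number has $d^{O(1)}$ bits, and exact arithmetic costs only a polynomial factor.
\end{proof}

\subsection{The distance algorithms}

\thmmain*
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm \textsf{within} is correct by Lemmas~\ref{lem:small}, \ref{lem:plans} and~\ref{lem:system} and Theorem~\ref{thm:count}.
Its first two steps take $2^{O(d)}+n^{O(1)}$ time.
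It then considers $2^{O(d)}$ instances, each with $2^{O(d\kappa)}$ plans, and runs \textsf{count} once per plan.
Since $\kappa=O(\ell^{1/3})$, the total is within the stated bound.
Trying the budgets $0,1,2,\dots$ in turn finds the distance.

To find a path, test the $O(n^2)$ neighbors of $T_1$ for distance at most $d-1$ from $T_2$, move to one that passes, and repeat.
This multiplies the running time by a polynomial in $n$.
The inequality $xy\le x^2+y^2$ restores the additive form of the bound.
\end{proof}

\leminterval*
\begin{proof}[Proof of Lemma~\ref{lem:interval}]
Let $s=O(d)$ be the number of leaves and put $g=d-k$.
Let $M$ lie on such a path, and let $F_0$ and $F_1$ be the cut partitions of the parts before and after $M$.
By Lemma~\ref{lem:basic}(2), these are AFs of $(T,M)$ and $(M,T')$, and $|F_0|+|F_1|\le d+2$.

Form a bipartite graph $\Gamma$ whose nodes are the blocks of $F_0$ and the blocks of $F_1$, joining two blocks when they share a leaf.
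Its edges correspond to the blocks of the cut partition of the whole path.
That partition is an AF of $T$ and $T'$ that coarsens $F$.
By Lemma~\ref{lem:small}(2), $\Gamma$ has at least $k+1$ edges.

The graph $\Gamma$ is a subgraph of the intersection graph of the subtrees $M(B)$, for $B$ in $F_0$ or $F_1$.
An intersection graph of subtrees of a tree is chordal~\cite{gavril}.
This one is also bipartite, by convexity, so it has no cycle.
Hence $\Gamma$ is a forest with at most $(d+2)-(k+1)=g+1$ components.

We now list trees as follows.
Choose a shape $M^*$ with $s$ leaves and four frames, on $T$, $M^*$, $M^*$ and $T'$, with permutations $\sigma_0,\sigma'_0,\sigma_1,\sigma'_1$, respectively.
Keep the choice only if the group generated by $\sigma'_0$ and $\sigma_1$ has $j\le g+1$ orbits.
For every bijection $\beta$ from the leaves of $M^*$ to those of $T$ such that
\[
\beta\sigma'_0=\sigma_0\beta,\qquad \beta\sigma_1=\sigma'_1\beta,
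\]
output $M^*$ relabeled by $\beta$.

There are $2^{O(s)}$ choices of shape and frames.
The two equations determine $\beta$ from its values at one fixed point of each orbit.
These values can be chosen in at most $\binom sj j!\le2^s(g+1)!$ ways, and each choice can be extended and checked in polynomial time.
The total time is $2^{O(d)}g!$.

The tree $M$ is output.
To see this, take a shape of $M$ and frames with partitions $F_0$ and $F_1$, using the same cyclic order for the two copies of each block and all leaves as anchors.
The orbits then correspond to the components of $\Gamma$, and the relabeling that recovers $M$ satisfies both equations.
\end{proof}

\thmgap*
\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Compute $k$, and return $0$ if $k=0$.
For $d'=k,k+1,\dots$, list the instances of Lemma~\ref{lem:small} with budget $d'$.
For each instance $(T,T',F)$, store the trees of Lemma~\ref{lem:interval} in a sorted table under a canonical encoding.
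Run breadth-first search from $T$, using only moves that respect $F$ and lead to trees in the table.
Each tree has $O(d'^2)$ neighbors, so the search takes $2^{O(d')}(d'-k)!$ time.
It reaches $T'$ within $d'$ moves exactly when $\delta(T,T',F)\le d'$.
By Lemma~\ref{lem:small}(1), the first budget at which some search succeeds is $d$.
Summing over the instances and the budgets $d'\le d$ gives the bound.
\end{proof}

\end{document}
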